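\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\Qab}{\mathbb Q^{\rm ab}}
\newcommand{\zz}{\mathsf z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dist}{dist}

\title[Compact geodesic curves on Hilbert modular varieties]{Hyperbolic cone metrics and compact geodesic curves on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact Kobayashi geodesic curve on a Hilbert modular variety is uniformized by a cocompact Fuchsian group with a modular embedding and no bounded Galois conjugate. Waterman and Maclachlan proved that only finitely many triangle groups are of this kind. We prove finiteness theorems for groups which are not rigid.

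Hilbert modular varieties of abelian number fields, in all dimensions together, carry only finitely many isometry types of compact geodesic curves of bounded area. The same holds for fields of bounded degree over their maximal abelian subfield. For spheres with four cone points, no condition on the field is needed. In each case we show more: with finitely many exceptions, a definite proportion of the Galois conjugates of a cocompact group with a modular embedding are bounded.

An infinite sequence of counterexamples would produce an analytic family of branched hyperbolic cone metrics on a fixed Riemann surface, with angles growing linearly. We follow this family until its area vanishes, and show that its holonomy cannot stay in ${\rm SL}_2(\R)$ beyond that point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

\subsection{\bf Previous works}

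\subsubsection{}
Let $F$ be a totally real number field of degree $N$. A {\bf Hilbert modular variety} of $F$ is a quotient $X_F$ of $\HH^N$ by a group ${\rm SL}(\mathcal O_F\oplus\mathfrak a)\subset{\rm SL}_2(F)$, where $\mathfrak a$ is an ideal. Up to the order of the factors, a complex geodesic of the Kobayashi metric of $\HH^N$ is the graph
\[
\big\{\big(u,\phi_2(u),\dots,\phi_N(u)\big)\;:\;u\in\HH\big\}
\]
of a holomorphic map. Its stabilizer acts on the first factor as a Fuchsian group $\Gamma$. When $\Gamma$ is a lattice, the orbifold $\HH/\Gamma$, mapped into $X_F$, is called a {\bf geodesic curve}.

Non-compact geodesic curves are plentiful. They arise from Teichm\"uller curves, see \cite{MV}, and from triangle groups \cite{CW}. For instance, the groups $\Delta(2,m,\infty)$ with $m$ odd give geodesic curves of area less than $\pi$ for the fields $\Q(\cos(\pi/m))$, whose degrees are unbounded.

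\subsubsection{}
Compact geodesic curves are much harder to find. The first one which lies on no proper Shimura subvariety was constructed by McMullen \cite{McM}, in dimension $6$, from the triangle group $\Delta(14,21,42)$. Stover \cite{St} asks whether complex hyperbolic geometry provides others. One would like to know whether there are infinitely many, and first of all whether there is a compact analogue of the series $\Delta(2,m,\infty)$, that is, an infinite family of bounded area.

\subsubsection{}
For triangle groups the answer is negative. Waterman and Maclachlan \cite{WM} proved that only finitely many cocompact triangle groups can be defined over a totally real field. McMullen lists eleven of them, and Calegari and Chen \cite{CC} have shown that this list is complete. These results rest on rigidity: the Galois conjugates of a triangle group are determined by three angles.

\subsubsection{}
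In other signatures the angles no longer determine the group. Stover \cite{St} has found non-arithmetic cocompact groups with a modular embedding which are not commensurable with triangle groups. They have signatures $(0;2,10,10,10)$, $(0;2,4,4,8)$ and $(0;2,3,3,4)$. Belolipetsky, Cosac, D\'oria and Teixeira Paula \cite{BCDT} proved that there are finitely many groups with a modular embedding whose area and number of unbounded Galois conjugates are both bounded. This extends a theorem of Nugent and Voight \cite{NV} on triangle groups. It gives finiteness for geodesic curves of bounded area in each fixed dimension $N$, whether compact or not. It says nothing when $N$ grows.

\subsection{\bf Results}

\subsubsection{}\label{S:def}
Let $\Gamma\subset{\rm PSL}_2(\R)$ be a lattice, $\widehat\Gamma$ its preimage in ${\rm SL}_2(\R)$, and
$K_\Gamma=\Q(\tr^2\gamma:\gamma\in\Gamma)$ its invariant trace field. We say that $\Gamma$ has a {\bf modular embedding} (cf.\ \cite{SSW,St}) if its traces are algebraic integers and if, for every $\sigma\in\Gal(\overline\Q/\Q)$, the function $\sigma\circ\tr$ on $\widehat\Gamma$ is
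\begin{itemize}
\item either the character of a representation into ${\rm SU}(2)$, in which case $\sigma$ is called {\bf bounded};
\item or the character of a representation into ${\rm SL}_2(\R)$ which admits an equivariant holomorphic map $\HH\to\HH$.
\end{itemize}
Allowing antiholomorphic maps would give the same notion, since one can conjugate by ${\rm GL}_2(\R)$. Whether $\sigma$ is bounded depends only on its restriction to $K_\Gamma$. We set
\[
\delta(\Gamma)=\frac{\#\{\text{bounded embeddings of }K_\Gamma\}}{[K_\Gamma:\Q]}
\qquad\text{and}\qquad
d(\Gamma)=[K_\Gamma\Qab:\Qab].
\]
Thus $\delta(\Gamma)$ is the proportion of real places at which the invariant quaternion algebra of $\Gamma$ is ramified. The integer $d(\Gamma)$ is the degree of $K_\Gamma$ over its maximal abelian subfield. It equals $1$ for all triangle groups.

\begin{thm}\label{T:A}
For all $V$ and $D$ there is a constant $c>0$ with the following property. Up to conjugation, only finitely many cocompact Fuchsian groups $\Gamma$ with a modular embedding satisfy
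\[
{\rm area}(\HH/\Gamma)\le V,\qquad d(\Gamma)\le D\qquad\text{and}\qquad\delta(\Gamma)<c .
\]
\end{thm}

For the first non-rigid signatures, the hypothesis on the field can be removed.

\begin{thm}\label{T:B}
There is an absolute constant $c>0$ with the following property. Up to conjugation, only finitely many cocompact Fuchsian groups $\Gamma$ with a modular embedding have a signature of the form $(0;m_1,m_2,m_3,m_4)$ and satisfy $\delta(\Gamma)<c$.
\end{thm}

\subsubsection{}
The group $\Gamma$ of a geodesic curve on $X_F$ has a modular embedding, and it satisfies $K_\Gamma\subset F$ and $\delta(\Gamma)=0$. Call the curve {\bf primitive} if $K_\Gamma=F$. The two theorems give at once the

\begin{coro}\label{C:main}
Each of the following two collections contains only finitely many isometry types of orbifolds:
\begin{enumerate}
\item for fixed $V$ and $D$, the compact geodesic curves of area at most $V$ on all the varieties $X_F$ with $[F\Qab:\Qab]\le D$;
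\item the compact geodesic curves of genus $0$ with four cone points, on all Hilbert modular varieties.
\end{enumerate}
In particular, the area of a primitive compact geodesic curve on $X_F$ tends to infinity as $F$ ranges over the totally real abelian fields.
\end{coro}

The groups $\Delta(2,m,\infty)$ show that compactness cannot be dropped.

\subsubsection{}
We do not prove that there are finitely many primitive compact geodesic curves altogether. Curves of unbounded area are not treated. Neither are fields of unbounded degree over $\Qab$, in signatures other than those of Theorem \ref{T:B}. The constants $c$ are obtained by contradiction and are not explicit.

\subsection{\bf Organization of the paper}
{\bf Section \ref{S:prelim}} fixes the notation and states the classical theorems that we use. {\bf Section \ref{S:maps}} collects some properties of equivariant holomorphic maps. {\bf Section \ref{S:family}} contains the main geometric step, Proposition \ref{P:main}, which is where cocompactness matters. In {\bf Section \ref{S:torus}} we interpolate the Galois conjugates of a sequence of groups by a family over a compact torus, and deduce Theorem \ref{T:A}. Theorem \ref{T:B} is proved in {\bf Section \ref{S:four}}.

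\subsection{\bf Remarks, notes and references}
The combination of Loxton's theorem with the theorem on torsion points of tori, used in \S\ref{S:loxton}, is the method of Dvornicich and Zannier \cite{DZ}. For recent uses of it, see \cite{JXZ,BDKM}. Deducing compactness from a lower bound on heights, as in \S\ref{S:compact}, is a standard argument for arithmetic groups; compare \cite{BCDT} for semi-arithmetic ones. The invariant $\tau$ of \S\ref{S:toledo} is the Toledo invariant of Burger, Iozzi and Wienhard \cite{BIW}. The branched structures of Lemma \ref{L:four} have supra-maximal holonomy in the sense of Deroin and Tholozan \cite{DT}, and the ellipticity of simple curves in that lemma is a case of their results. We include the short proofs that we need.

\section{\bf Notations and preliminary material}\label{S:prelim}

\subsection{\bf The hyperbolic plane}
\begin{itemize}
\item $\HH$ and $\D$ are the upper half-plane and the unit disk, with curvature $-1$. The area form of $\D$ is $\omega$.
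\item $G={\rm SU}(1,1)\simeq{\rm SL}_2(\R)$ acts on $\D$. The {\bf mirror} of a representation into $G$ is its complex conjugate. It has the same character.
\item $\widetilde G$ is the universal cover of $G$. It acts on the universal cover $\R$ of $\partial\D=\R/\Z$. Its center is generated by the translation $\zz:x\mapsto x+1$, which maps to $-1\in G$.
\item $\rot:\widetilde G\to\R$ is the translation number. It is continuous and invariant under conjugation, and it changes sign under the mirror. It is a homomorphism on the preimage of the stabilizer of any point of $\overline\D$.
\item If $\tilde g$ lifts an element $g\in G$ with $|\tr g|\le2$, then $\tr g=2\cos(\pi\rot\tilde g)$. If $|\tr g|<2$, then $g$ is a rotation of angle $2\pi\rot\tilde g$.
\end{itemize}

\subsection{\bf Surfaces and characters}\label{S:char}
We refer to \cite{CS} for characters.
\begin{itemize}
\item $g$ and $n$ satisfy $2g-2+n>0$. The group $\Pi$ is the fundamental group of an oriented surface of genus $g$ with $n$ punctures, and $c_1,\dots,c_n\in\Pi$ are positive loops around the punctures. A {\bf peripheral element} is a conjugate of some $c_i$.
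\item $C$ denotes a marked Riemann surface of this type, with its complete hyperbolic metric, and $\overline C$ denotes its compactification. Thus $C=\HH/\Pi$.
\item $W\subset\Pi$ is a finite generating set which contains the $c_i$ and is such that the trace of any element of $\Pi$, in any representation into ${\rm SL}_2(\C)$, is a fixed integral polynomial in the traces of the elements of $W$. The {\bf trace vector} of $\rho$ is $(\tr\rho(w))_{w\in W}$.
\item Irreducibility is meant over $\C$. A representation is irreducible if and only if some commutator has trace different from $2$. A representation into $G$ is reducible if and only if it fixes a point of $\overline\D$.
\item An irreducible representation into $G$ is determined by its character, up to conjugation in $G$ and mirror.
\item If $n\ge1$, the irreducible representations into $G$ form a real-analytic principal ${\rm PGL}_2(\R)$-bundle over the manifold of their characters. A real-analytic path of such characters therefore lifts to a real-analytic path of representations.
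\end{itemize}

\subsection{\bf Classical results}
From number theory we use the following.
\begin{itemize}
\item (Loxton \cite{Lo}.) An algebraic integer of $\Qab$ whose conjugates all have modulus at most $B$ is a sum of at most $L(B)$ roots of unity.
\item (Laurent \cite{La}.) An irreducible subvariety of $(\C^*)^M$ in which torsion points are Zariski dense has the form $\eta T$, where $T$ is a subtorus and $\eta$ is a torsion point.
\item (Amoroso--Zannier \cite{AZ}.) The non-zero algebraic numbers of degree at most $D$ over $\Qab$ which are not roots of unity have Weil height bounded below by a positive constant depending only on $D$.
\item (Fekete \cite{Fe}.) For any real segment of length less than $4$, there is a non-zero polynomial in $\Z[X]$ of modulus less than $1$ on that segment.
\end{itemize}
From hyperbolic geometry we use the following.
\begin{itemize}
\item (J\o rgensen \cite{Jo}.) If $A,B\in G$ generate a non-elementary discrete group, then $|\tr^2A-4|+|\tr[A,B]-2|\ge1$.
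\item (Heins \cite{He}.) A compact Riemann surface carries at most one conformal metric of curvature $-1$ with given cone angles at given points.
\item (Mumford, Bers; see \cite{FM}.) The surfaces $C$ with no simple closed geodesic shorter than a given $\epsilon>0$ form a compact subset of moduli space. Every four-punctured sphere has a simple closed geodesic whose length is bounded by an absolute constant.
\end{itemize}

\section{\bf Equivariant holomorphic maps}\label{S:maps}

\subsection{\bf Pairs and their limits}
A {\bf pair on $C$} consists of a representation $\rho:\Pi\to G$ and a $\rho$-equivariant holomorphic map $\varphi:\HH\to\D$. The map may be constant, and then $\rho$ is reducible. The {\bf area} of the pair is $A(\varphi)=\int_C\varphi^*\omega$.

By the Schwarz--Pick lemma, $\varphi$ is $1$-Lipschitz. Hence
\begin{equation}\label{E:pick}
\dist\big(\varphi(u),\rho(\gamma)\varphi(u)\big)\le\dist(u,\gamma u)
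\quad\text{and}\quad
|\tr\rho(\gamma)|\le2\cosh\big(\ell_C(\gamma)/2\big),
\end{equation}
where $\ell_C(\gamma)$ is the translation length of $\gamma$ on $\HH$.

\begin{lemma}\label{L:limit}
Let $C_k\to C$ in Teichm\"uller space, and choose the actions of $\Pi$ on $\HH$ so that they converge. Let $(\rho_k,\varphi_k)$ be a pair on $C_k$, and let $u_0\in\HH$.
\begin{enumerate}
\item If $\varphi_k(u_0)$ is bounded in $\D$, which can always be arranged by conjugation, then a subsequence converges to a pair on $C$. If $C_k=C$ for all $k$, the areas converge as well.
\item If $\rho_k$ converges to an irreducible representation, then $\varphi_k(u_0)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Convergence in (1) follows from Ascoli's theorem and \eqref{E:pick}. The areas converge by dominated convergence, since $C$ has finite area. For (2), if $\varphi_k(u_0)$ accumulated at a point of $\partial\D$, then by \eqref{E:pick} the limit representation would fix that point.
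\end{proof}

\subsection{\bf Behavior at the punctures}
Let $c$ be a peripheral element. Choose a coordinate $u$ on $\HH$ in which $c$ acts by $u\mapsto u+1$. Suppose that $\rho(c)$ is a rotation of angle $2\pi r$, with $0<r<1$, and denote its center by $o(c)$.

Move $o(c)$ to $0\in\D$. Then $\varphi(u)=e^{2i\pi ru}h(q)$, where $q=e^{2i\pi u}$ and $h$ is holomorphic on the punctured disk. Since $|h|\le|q|^{-r}$, the function $h$ extends to $q=0$, and $|h|\le1$ by the maximum principle. We obtain
\begin{equation}\label{E:center}
\tanh\Big(\tfrac12\dist\big(\varphi(u),o(c)\big)\Big)\le e^{-2\pi r\,{\rm Im}\,u}.
\end{equation}

We say that $\rho$ is {\bf elliptic at the punctures} if $|\tr\rho(c_i)|<2$ for every $i$. Assume this, and assume that $\varphi$ is not constant. The pull-back of the metric of $\D$ is then a cone metric on $\overline C$. Its angle at the $i$-th puncture is $2\pi\theta_i$, where $\theta_i=r+{\rm ord}_0h$ in the notation above. Let $b$ be the number of zeros of $d\varphi$ on $C$, counted with multiplicity. The Gau\ss--Bonnet formula reads
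\begin{equation}\label{E:GB}
\frac{A(\varphi)}{2\pi}=2g-2+n-\sum_{i=1}^n\theta_i-b .
\end{equation}

\subsection{\bf The area in terms of the holonomy}\label{S:toledo}
Assume that $n\ge1$, so that $\Pi$ is free. Lift $\rho$ to $\tilde\rho:\Pi\to\widetilde G$, and set
\[
r_i=\rot\tilde\rho(c_i)\qquad\text{and}\qquad\tau(\rho)=-\sum_{i=1}^nr_i .
\]
The classes of the $c_i$ sum to zero in homology. Therefore $\tau(\rho)$ is unchanged if $\tilde\rho$ is multiplied by a homomorphism into the center, and it vanishes if $\rho$ is reducible. The function $\tau$ is continuous and invariant under conjugation, and it changes sign under the mirror.

Fix an ideal triangulation of $C$, and lift each triangle to $\HH$. The vertices of a lifted triangle are the fixed points of three peripheral elements $c,c',c''$.

\begin{lemma}\label{L:area}
Let $\rho$ be elliptic at the punctures.
\begin{enumerate}
\item If $(\rho,\varphi)$ is a pair on $C$, then $A(\varphi)=2\pi\tau(\rho)$.
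\item $2\pi\tau(\rho)$ is the sum, over the triangulation, of the signed areas of the geodesic triangles with vertices $o(c),o(c'),o(c'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $f=\varphi$. For (2), let $f:\HH\to\D$ be a piecewise smooth equivariant map which equals $o(c)$ on a horoball at the fixed point of each peripheral element $c$, and which sends each edge into a geodesic segment. In both cases we must show that $\int_Cf^*\omega=2\pi\tau(\rho)$. In both cases, the image under $f$ of a horocyclic segment from $u$ to $c_iu$ tends to $o(c_i)$, and its length tends to $0$, as the segment goes into the cusp.

Identify $G/\pm1$ with the unit tangent bundle of $\D$. Let $\alpha$ be its Levi-Civita connection form, so that $d\alpha$ is the pull-back of $\omega$. Oriented circle bundles over $C$ are trivial, so $f$ lifts to an equivariant map $e:\HH\to G/\pm1$. A further lift of $e$ to $\widetilde G$ is equivariant under a lift $\tilde\rho$ of the projectivization of $\rho$, and we may use this lift to compute $\tau$.

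Truncate $C$ along horocycles. By Stokes' formula, the integral of $f^*\omega$ over the truncated surface is minus the sum of the integrals of $e^*\alpha$ along the $n$ horocyclic segments. The element $\tilde\rho(c_i)$ turns the fiber over $o(c_i)$ by the angle $2\pi r_i$. Hence the $i$-th integral differs from $2\pi r_i$ by the signed area of the cone from $o(c_i)$ over the image of the segment. This area tends to $0$.
\end{proof}

\section{\bf Opening cusps into cone points}\label{S:family}

\subsection{\bf Statement}
We consider analytic deformations in which every parabolic puncture becomes elliptic at a non-zero speed, while the other punctures keep their angles.

\begin{prop}\label{P:main}
Let $C$ be fixed. There is no family $(\chi_s)_{s\in\R}$ of functions on $\Pi$, with $s\mapsto\chi_s(\gamma)$ real-analytic for each $\gamma$, which has the following three properties:
\begin{enumerate}
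\item[(i)] each $\chi_s$ is the character of a pair on $C$;
\item[(ii)] $\chi_s(c_i)=2\cos\pi(a_i+v_is)$ for some $a,v\in\R^n$, where $v\ne0$, and $a_i\notin\Z$ whenever $v_i=0$;
\item[(iii)] $\chi_0$ is the character of an irreducible representation $\rho_0$, and $\rho_0(c_i)$ is parabolic and different from $\pm1$ whenever $v_i\neq0$.
\end{enumerate}
\end{prop}

The rest of this section is the proof. Suppose that such a family exists. Call $s$ {\bf regular} if $|\chi_s(c_i)|<2$ for all $i$. By (ii), the other parameters form a discrete set.

Let $J=[0,s_*[$, with $0<s_*\le\infty$, be the largest interval of this form on which $\chi_s$ is irreducible. By \S\ref{S:char}, there is a real-analytic family of representations $\rho_s:\Pi\to G$, for $s\in J$, with characters $\chi_s$. By (i), either $\rho_s$ or its mirror belongs to a pair on $C$. Let $\varphi_s$ be the map of this pair. By Lemma \ref{L:area}, we have $A(\varphi_s)=2\pi|\tau(\rho_s)|$ for regular $s$.

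\subsection{\bf The orientation does not change}
Suppose that $\tau(\rho_{s'})=0$ for some $s'\in J$. Let $s$ tend to $s'$ through regular values. Lemma \ref{L:limit} gives a pair with character $\chi_{s'}$ and with area zero. Its map is constant, which contradicts the irreducibility of $\chi_{s'}$.

After replacing the whole family by its mirror if necessary, we thus have $\tau(\rho_s)>0$ on $J$. It follows that $(\rho_s,\varphi_s)$ is itself a pair for every regular $s\in J$.

\subsection{\bf The angles increase}
Lift $\rho_s$ continuously to $\tilde\rho_s$, and set $r_i(s)=\rot\tilde\rho_s(c_i)$.

\begin{lemma}\label{L:slope}
One has $r_i(s)=r_i(0)+|v_i|s$ for all $s\in J$.
\end{lemma}

\begin{proof}
We have $\cos\pi r_i(s)=\cos\pi(a_i+v_is)$, so we may assume that $v_i\ne0$. The function $r_i$ is then piecewise affine with slopes $\pm|v_i|$. Its slope can change only where its value is an integer.

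Let $s'\in J$ satisfy $r_i(s')\in\Z$. Suppose that $s'$ is a limit of regular parameters $s\in J$ at which the fractional part of $r_i(s)$ is at least $1/2$. We claim that $\rho_{s'}(c_i)=\pm1$. Indeed, by Lemma \ref{L:limit}(2) and \eqref{E:center}, the centers of these rotations $\rho_s(c_i)$ stay in a compact subset of $\D$. So $\rho_{s'}(c_i)$ fixes a point of $\D$, and its trace is $\pm2$.

By (iii) and the claim, the slope of $r_i$ to the right of $0$ is positive. Suppose that the slope changes for the first time at $s'>0$. The claim gives $\rho_{s'}(c_i)=\pm1$. Near $s'$ we can then write
\[
\tilde\rho_s(c_i)=\zz^{\,r_i(s')}\exp\big((s-s')X(s)\big),
\]
where $X(s)$ is an analytic path in the Lie algebra of $G$. Comparing traces gives $\det X(s)=\pi^2v_i^2>0$. Thus $X(s)$ stays in one of the two open cones of infinitesimal rotations, and $(s-s')X(s)$ passes from one cone to the other at $s'$. So $r_i(s)-r_i(s')$ changes sign at $s'$, and the slope does not change there after all.
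\end{proof}

Set $\kappa=\sum_i|v_i|>0$. Then $\tau(\rho_s)=\tau(\rho_0)-\kappa s$. As this is positive on $J$, the endpoint $s_*$ is finite. The character $\chi_{s_*}$ is reducible.

\subsection{\bf The collapse}
Let $s$ increase to $s_*$. Conjugate each pair so that $\varphi_s(u_0)=0$, and write $o_s(c)$ for the center of $\rho_s(c)$. Every limit of these pairs has character $\chi_{s_*}$, so its invariant $\tau$ is zero. By continuity of $\tau$,
\begin{equation}\label{E:linear}
\tau(\rho_s)=\kappa\,(s_*-s)\qquad\text{for all }s\in J.
\end{equation}
In particular $A(\varphi_s)\to0$. Every limit of the maps $\varphi_s$ is therefore constant, and $\varphi_s\to0$ uniformly on compact sets.

By Lemma \ref{L:slope}, each $r_i$ is either increasing and affine, or constant and not an integer. So the fractional parts of the $r_i(s)$ are bounded away from $0$ as $s$ increases to $s_*$. The right-hand side of \eqref{E:center} is then small for large ${\rm Im}\,u$, uniformly in $s$. Fixing such a point $u$ first and then letting $s$ tend to $s_*$, we get
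\begin{equation}\label{E:collapse}
o_s(c)\longrightarrow0\qquad\text{for every peripheral element }c.
\end{equation}

\subsection{\bf Beyond the collapse}
Let $c$ and $c'$ be conjugates of $c_i$ and $c_j$. Extend $r_i$ and $r_j$ to affine functions on $\R$. The identities $\chi_s(c_i)=2\cos\pi r_i(s)$ persist by analyticity. Consider the meromorphic function
\[
\Psi(s)=\frac{\chi_s(c^{-1}c')-\chi_s(cc')}{4\sin\pi r_i(s)\,\sin\pi r_j(s)} .
\]
For two rotations $R,R'\in G$ which lift to elements with translation numbers $r,r'$, and whose centers are at distance $t$, one has
\[
\tr(RR')=2\cos\pi r\cos\pi r'-2\sin\pi r\sin\pi r'\cosh t .
\]
Hence $\Psi(s)=\cosh\dist(o_s(c),o_s(c'))$ for regular $s\in J$. By (i), every $\chi_s$ is the character of a representation into $G$. The same formula thus gives $|\Psi(s)|\ge1$ for {\it all} regular $s$, including those larger than $s_*$.

By \eqref{E:collapse}, $\Psi$ tends to $1$ as $s$ increases to $s_*$. So $\Psi$ is analytic at $s_*$ and has a local minimum there. It follows that $\Psi(s)-1=O((s_*-s)^2)$, that is,
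\[
\dist\big(o_s(c),o_s(c')\big)=O(s_*-s).
\]
Each of the finitely many triangles of Lemma \ref{L:area}(2) therefore has area $O((s_*-s)^2)$. So $\tau(\rho_s)=O((s_*-s)^2)$. This contradicts \eqref{E:linear}, and Proposition \ref{P:main} is proved.\qed

\section{\bf Groups of bounded area}\label{S:torus}

\subsection{\bf Some notations}\label{S:setup}
Suppose that Theorem \ref{T:A} or Theorem \ref{T:B} is false. There is then a sequence of pairwise non-conjugate cocompact groups $\Gamma_k$, with modular embeddings and bounded areas, such that $\delta(\Gamma_k)\to0$.

We pass to subsequences without changing the notation. We may assume that $\Gamma_k$ has signature $(g;m_{1,k},\dots,m_{n,k})$, with $g$ and $n$ fixed. We may also assume that there is a set $I\subset\{1,\dots,n\}$ such that $m_{i,k}\to\infty$ for $i\in I$, while $m_{i,k}=m_i$ is constant for $i\notin I$.

Let $C_k$ be the complement of the cone points in $\HH/\Gamma_k$, with a marking. The developing map of the orbifold and a lift $\rho_k:\Pi\to G$ of its holonomy form a pair on $C_k$. Let $x_k$ be the trace vector of $\rho_k$. Composing the developing map with the maps of \S\ref{S:def}, we see that
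\begin{quote}
{\it if $\sigma$ is not bounded for $\Gamma_k$, then $\sigma(x_k)$ is the trace vector of a pair on $C_k$.}
\end{quote}
The bounded $\sigma$ form a subset of $\Gal(\overline\Q/\Q)$ of Haar measure $\delta(\Gamma_k)$. For them, all traces lie in $[-2,2]$. Hence, by \eqref{E:pick},
\begin{equation}\label{E:house}
|\sigma(\tr\rho_k(\gamma))|\le2\cosh\big(\ell_{C_k}(\gamma)/2\big)\qquad\text{for all $\sigma$ and all $\gamma\in\Pi$.}
\end{equation}

A simple closed geodesic $\gamma$ of $C_k$ does not bound a disk containing at most one cone point. So it has infinite order in $\Gamma_k$. Since $\Gamma_k$ is cocompact, $\rho_k(\gamma)$ is hyperbolic.

In the rest of this section we assume that $d(\Gamma_k)\le D$, and we derive a contradiction.

\subsection{\bf The surfaces do not degenerate}\label{S:compact}
Let $\gamma$ be a simple closed geodesic of length $\ell$ on $C_k$, and let $\lambda$ be an eigenvalue of $\rho_k(\gamma)$. This is an algebraic integer of degree at most $4D$ over $\Qab$, and it is not a root of unity. By \eqref{E:house}, its conjugates have modulus at most $e^{\ell/2}$, so its Weil height is at most $\ell/2$. The theorem of Amoroso and Zannier then bounds $\ell$ from below.

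By Mumford's theorem, we can choose the markings so that $C_k$ converges to some $C$ in Teichm\"uller space. By \eqref{E:house}, all the Galois conjugates of all the vectors $x_k$ then lie in a bounded set.

\subsection{\bf Interpolation by a torus}\label{S:loxton}

\subsubsection{}
For $Z\subset(\C^*)^M$, we denote by $Z^1$ the set of points of $Z$ whose coordinates all have modulus $1$.

\begin{lemma}\label{L:equi}
Let $(\xi_k)$ be a sequence of torsion points of $(\C^*)^M$. Let $B_k\subset\Gal(\overline\Q/\Q)$ be measurable sets whose measures tend to $0$. After passing to a subsequence, the Zariski closure of the $\xi_k$ is a torsion coset $Z=\eta T$, and every $y\in Z^1$ is the limit of a sequence $\sigma_k(\xi_k)$ with $\sigma_k\notin B_k$.
\end{lemma}

\begin{proof}
Let $Z$ be minimal among the Zariski closed sets which contain $\xi_k$ for infinitely many $k$, and keep only these $k$. Then $Z$ is irreducible and the $\xi_k$ are dense in it. By Laurent's theorem, $Z=\eta T$. Put $\mathcal G=\Gal(\overline\Q/\Q(\eta))$ and $q=[\Q(\eta):\Q]$.

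Let $\psi$ be a non-trivial character of $T$. By minimality of $Z$, the order $M_k$ of the root of unity $\zeta_k=\psi(\eta^{-1}\xi_k)$ tends to infinity. The mean of $\sigma(\zeta_k)$ over $\sigma\in\mathcal G$ is the mean of $\zeta_k^a$ as $a$ runs over a subgroup of index at most $q$ in $(\Z/M_k\Z)^*$. The sum over this subgroup is an average of Gau\ss\ sums, so its modulus is at most $\sqrt{M_k}$. The mean thus has modulus at most $q\sqrt{M_k}/\phi(M_k)$, where $\phi$ is Euler's function, and this tends to $0$.

By Weyl's criterion, the orbits $\mathcal G\xi_k$ become equidistributed in $Z^1$. The measure of $B_k\cap\mathcal G$ in $\mathcal G$ tends to $0$, and the lemma follows.
\end{proof}

\subsubsection{}
The squares of the coordinates of $x_k$ lie in $K_{\Gamma_k}$. So the number of conjugates of $x_k$ over $\Qab$ is bounded, and we may assume that it is a constant $e$. Denote these conjugates by $x_k^{(1)}=x_k,\dots,x_k^{(e)}$. With variables $Y$ and $U=(U_w)_{w\in W}$, set
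\[
P_k=\prod_{j=1}^e\big(Y-U\cdot x_k^{(j)}\big).
\]
The coefficients of $P_k$ are algebraic integers of $\Qab$, and their conjugates are uniformly bounded. By Loxton's theorem, we may assume that each coefficient is a sum of a fixed number of roots of unity. Collecting all these roots of unity, we get torsion points $\xi_k\in(\C^*)^M$ such that
\[
P_k=\Lambda(\xi_k),
\]
where $\Lambda$ is a linear map with integer coefficients which does not depend on $k$.

We adjoin $n$ further coordinates $y_1,\dots,y_n$, on which $\Lambda$ does not depend. We let $y_i(\xi_k)$ be an eigenvalue of $\rho_k(c_i)$, and we may take it to be constant for $i\notin I$.

Let $B_k$ be the set of those $\sigma$ for which some $\sigma(x_k^{(j)})$ is a bounded conjugate of $x_k$. Its measure is at most $e\,\delta(\Gamma_k)$. Let $Z=\eta T$ be the coset given by Lemma \ref{L:equi}.

\begin{lemma}\label{L:family}
For every $y\in Z^1$ one has $\Lambda(y)=\prod_{j=1}^e(Y-U\cdot x^{(j)})$, where each $x^{(j)}$ is the trace vector of a pair on $C$ in which $c_i$ has trace $y_i+y_i^{-1}$.
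\end{lemma}

\begin{proof}
Choose $\sigma_k\notin B_k$ with $\sigma_k(\xi_k)\to y$. We have
\[
\Lambda\big(\sigma_k(\xi_k)\big)=\prod_{j=1}^e\big(Y-U\cdot\sigma_k(x_k^{(j)})\big).
\]
Each $\sigma_k(x_k^{(j)})$ is the trace vector of a pair on $C_k$. Since $\tr\rho_k(c_i)$ lies in $\Qab$, the trace of $c_i$ in this pair is $\sigma_k(\tr\rho_k(c_i))$, which tends to $y_i+y_i^{-1}$. It remains to apply Lemma \ref{L:limit}(1).
\end{proof}

\subsection{\bf The case when the orders are bounded}
Assume that $I$ is empty. Apply Lemma \ref{L:family} to $y=\xi_k$. It shows that $x_k$ is the trace vector of a pair $(\rho,\varphi)$ on the limit surface $C$. The image of $\rho$ acts on $\D$ as a Fuchsian group $\Gamma'$, conjugate to $\Gamma_k$ by an isometry. The map $\varphi$ descends to a non-constant holomorphic map $f:\overline C\to\D/\Gamma'$.

The rotation $\rho(c_i)$ has order $m_i$, so $\theta_i\ge1/m_i$. Then \eqref{E:GB} gives
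\[
\deg f\cdot{\rm area}(\D/\Gamma')=A(\varphi)\le2\pi\Big(2g-2+n-\sum_i\frac1{m_i}\Big)={\rm area}(\D/\Gamma').
\]
Hence $\deg f=1$, $b=0$ and $\theta_i=1/m_i$. So every $\HH/\Gamma_k$ is isometric to $\overline C$ with its unique hyperbolic cone metric of angles $2\pi/m_i$. This is absurd, since the $\Gamma_k$ are pairwise non-conjugate.

\subsection{\bf The case when some order tends to infinity}

\subsubsection{}
Assume that $I$ is not empty. We may suppose that $\xi_k$ tends to some $y^0\in Z^1$. By Lemma \ref{L:limit}, we may also suppose that $\rho_k$ tends to a representation $\rho_0$. Its trace vector $x^0$ gives a factor $Y-U\cdot x^0$ of $\Lambda(y^0)$.

Let $i\in I$. For each $k$, some $\rho_k(w)$ with $w\in W$ moves the center of $\rho_k(c_i)$. As soon as $m_{i,k}>2$, these two elements generate a non-elementary group. Since $\tr^2\rho_k(c_i)\to4$, J\o rgensen's inequality gives
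\[
|\tr\rho_0([c_i,w])-2|\ge1\qquad\text{for some }w\in W.
\]
Thus $\rho_0$ is irreducible, and $\rho_0(c_i)$ is a parabolic element different from $\pm1$.

\subsubsection{}
The coordinate $y_i$ is constant on $Z$ exactly when $i\notin I$. So there is a vector $v\in\R^M$ such that
\[
y(s)=y^0\exp(i\pi sv)
\]
lies in $Z^1$ for all real $s$, and such that, for $1\le i\le n$, one has $v_i\ne0$ exactly when $i\in I$. The coefficients of $\Lambda(y(s))$ are analytic in $s$. By Lemma \ref{L:family}, this polynomial is a product of real linear factors for each real $s$.

\begin{lemma}
There are real-analytic maps $x^{(j)}:\R\to\R^W$ such that
$\Lambda(y(s))=\prod_{j=1}^e(Y-U\cdot x^{(j)}(s))$.
\end{lemma}

\begin{proof}
We first recall a lemma of Rellich. If a monic polynomial in one variable has analytic coefficients, and has only real roots for every real $s$, then its roots can be enumerated by analytic functions on $\R$. Indeed, all determinations of their Puiseux expansions are real on both sides of any real point, so no fractional exponent occurs. The resulting local enumerations can be continued along $\R$.

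Apply this after specializing $U$ to each coordinate vector. For each $w\in W$ we get $e$ analytic functions which enumerate the $w$-coordinates of the factors. There are finitely many ways to assemble these functions into $e$ vectors. One of them gives the factorization for uncountably many $s$, hence for all $s$.
\end{proof}

Choose $j$ such that $x^{(j)}(0)=x^0$, and let $\chi_s$ be the character with trace vector $x^{(j)}(s)$. Properties (i) and (ii) of Proposition \ref{P:main} hold by Lemma \ref{L:family}. Note that $a_i\notin\Z$ for $i\notin I$, because $c_i$ then acts as a rotation of finite order $m_i\ge2$. Property (iii) was checked above. This contradicts the proposition and proves Theorem \ref{T:A}.\qed

\section{\bf Spheres with four cone points}\label{S:four}

\subsection{\bf Branched and unbranched pairs}
We now take $g=0$ and $n=4$. Call a vector $\nu\in\Z^4$ {\bf odd} if the sum of its coordinates is odd. For such a vector, let $\mathcal B(\nu)\subset\R^4$ be the closed ball of center $\nu$ and radius $1$ for the norm $\|a\|=\sum_i|a_i|$. Let $\mathcal B$ be the union of these balls. It is closed, and it is invariant under $2\Z^4$ and under sign changes of the coordinates.

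\begin{lemma}\label{L:four}
Fix $C$ and $a\in(\R\setminus\Z)^4$. Consider the pairs $(\rho,\varphi)$ on $C$ such that $\varphi$ is not constant and $\tr\rho(c_i)=2\cos\pi a_i$ for all $i$. They all have $b\in\{0,1\}$. Moreover:
\begin{enumerate}
\item those with $b=0$ have at most $2^{11}$ distinct characters;
\item if $b=1$, then $a\in\mathcal B$, and $|\tr\rho(\gamma)|\le2\cos(\pi\min_i\theta_i)$ for every simple closed geodesic $\gamma$ of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:GB} and Lemma \ref{L:area}, we have $0<\tau(\rho)=2-\sum_i\theta_i-b$. Hence $b\le1$. Write $\theta_i=r_i+l_i$ with $l_i\in\Z$. Then $\sum_il_i=2-b$. Since $r_i\equiv\pm a_i$ modulo $2$, we get $\theta_i=|a_i-\nu_i|$ for some integers $\nu_i\equiv l_i$ modulo $2$.

Suppose that $b=0$. Each $\theta_i$ lies in $]0,2[$, so it takes at most four values. By Heins' theorem, the $\theta_i$ determine the cone metric, hence the projectivization of $\rho$ up to conjugation. The latter has eight lifts to $G$. This proves (1).

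Suppose that $b=1$. Then $\nu$ is odd and $\|a-\nu\|=\sum_i\theta_i<1$, so $a\in\mathcal B$. Given $\gamma$, we may reorder the $c_i$ and replace them by conjugates so that $c_1c_2c_3c_4=1$ and $\gamma=c_1c_2$. The elements $g_i=\zz^{\,l_i}\tilde\rho(c_i)$ have translation numbers $\theta_i>0$, so they move every point of $\R$ forward. It follows that
\[
\rot(g_1g_2)\ge\theta_1\qquad\text{and}\qquad\rot(g_3g_4)\ge\theta_3 .
\]
These two translation numbers add up to $1$, because $g_1g_2g_3g_4=\zz$. So $\rot(g_1g_2)$ lies in $[\theta_1,1-\theta_3]$, which gives the bound on the trace.
\end{proof}

\subsection{\bf Almost all conjugates are branched}
Suppose that Theorem \ref{T:B} is false, and take a sequence $\Gamma_k$ as in \S\ref{S:setup}. By Theorem \ref{T:A}, we have $d(\Gamma_k)\to\infty$.

Since $\Pi$ is free on $c_2,c_3,c_4$, we can lift the holonomy so that $r_i=1/m_{i,k}$ for $i=2,3,4$. Then \eqref{E:GB} and Lemma \ref{L:area} give $r_1=1/m_{1,k}-2$. With this choice, $\tr\rho_k(c_i)=2\cos(\pi/m_{i,k})$ for all $i$.

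As $\sigma$ runs over a coset of $\Gal(\overline\Q/\Qab)$, the vector $\sigma(x_k)$ is equidistributed among at least $d(\Gamma_k)$ values. The traces of the $c_i$ are the same for all of them. By Lemma \ref{L:four}(1), at most $2^{11}$ of these values come from pairs on $C_k$ with $b=0$. Consequently,
\begin{quote}
{\it outside a set $B_k$ of measure at most $\delta(\Gamma_k)+2^{11}/d(\Gamma_k)$, every $\sigma(x_k)$ is the trace vector of a pair on $C_k$ with $b=1$.}
\end{quote}
The measure of $B_k$ tends to $0$.

\subsection{\bf The case when the orders are bounded}
Assume that $I$ is empty, and put $m=\max_im_i$. Let $\gamma_k$ be a shortest simple closed geodesic of $C_k$, and let $t_k=\tr\rho_k(\gamma_k)$. Then $|t_k|>2$. By \eqref{E:house} and Bers' bound, all the conjugates of all the $t_k$ lie in a bounded set. For $\sigma\notin B_k$, Lemma \ref{L:four}(2) gives $|\sigma(t_k)|\le2\cos(\pi/m)$.

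By Fekete's theorem, there is a non-zero $Q\in\Z[X]$ with $|Q|<1$ on the segment $|X|\le2\cos(\pi/m)$. For large $k$, the norm of the algebraic integer $Q(t_k)$ has modulus less than $1$, so $Q(t_k)=0$. The set of $\sigma$ which fix $t_k$ then has measure at least $1/\deg Q$. But this set is contained in $B_k$, since $|t_k|>2$. This is a contradiction.

\subsection{\bf The case when some order tends to infinity}
Assume that $I$ is not empty. Apply Lemma \ref{L:equi} to the points
\[
\xi_k=\big(e^{i\pi/m_{1,k}},\dots,e^{i\pi/m_{4,k}}\big)
\]
and to the sets $B_k$. By Lemma \ref{L:four}(2), every $a\in\R^4$ with $\exp(i\pi a)\in Z^1$ belongs to $\mathcal B$. The $i$-th coordinate is constant on $Z$ exactly when $i\notin I$. Take a one-parameter family in $Z^1$ through $\lim\xi_k$, and use the invariance of $\mathcal B$ under sign changes. We find that $\mathcal B$ contains a half-line $\{a(s):s\ge0\}$ with
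\[
a_i(s)=v_is,\ \ v_i>0\quad(i\in I)\qquad\text{and}\qquad a_i(s)=1/m_i\quad(i\notin I).
\]

For small $s>0$, all the coordinates of $a(s)$ lie in $]0,1/2]$. A ball $\mathcal B(\nu)$ which contains such a point has $\nu\in\{0,1\}^4$, and $\nu$ cannot have three coordinates equal to $1$. So $\nu$ is a vector of the standard basis. Let $s_1$ be the last parameter for which $a(s)$ lies in this ball. The three coordinates $a_i(s_1)$ with $\nu_i=0$ are positive and have sum at most $1$. Hence none of them is an integer.

On the other hand, suppose that a point $a$ lies in two distinct balls $\mathcal B(\nu)$ and $\mathcal B(\nu')$. Then
\[
2\le\|\nu-\nu'\|\le\|a-\nu\|+\|a-\nu'\|\le2 .
\]
So $\nu$ and $\nu'$ agree in at least two coordinates, and $a$ agrees with them in those coordinates. In particular, $a$ has at least two integer coordinates.

Thus $a(s_1)$ lies in only one ball. Since the family of balls is locally finite, $a(s)$ is outside $\mathcal B$ for $s$ slightly larger than $s_1$. This contradiction proves Theorem \ref{T:B}.\qed

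\end{document}
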